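\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.26in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
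\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{On squares in the ETNC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian variety and a Galois extension with group $G$, the equivariant Tamagawa number conjecture (ETNC) adds a system of congruences to the Birch--Swinnerton-Dyer conjecture. We prove that for elliptic curves these congruences follow from the classical conjecture when $\Q[G]$ is split and $|G|$ divides $24$, for example when $G=S_4$. The base field, the rank and the Tate--Shafarevich group are arbitrary. For every symmetric group and every odd prime, the classical conjecture implies the congruences up to squares. We need tame ramification and two further local conditions.
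\end{abstract}
\maketitle

\section{Introduction}

\subsection{What does equivariance add?}

Let $A$ be an abelian variety over a number field $K$, and $L/K$ a finite Galois extension with group $G$. The conjecture of Birch and Swinnerton-Dyer (BSD) predicts one real number for each intermediate field. The ETNC of Burns and Flach \cite{BF}, for the motive $h^1(A_L)(1)$ and the order $\Z[G]$, predicts the vanishing of a single element
\[
T\Omega(A,L/K)\in K_0(\Z[G],\R).
\]
Braunling \cite{Br} showed that for a regular order this relative $K$-group is $K_1$ of the category of locally compact modules, so that its elements are volumes. Group rings are not regular, and their relative $K$-groups contain torsion which these volumes do not detect.

Call $G$ \emph{of permutation type} if every complex character is a $\Z$-linear combination of permutation characters. All symmetric groups are of this type. For such $G$, BSD over the intermediate fields places $T\Omega(A,L/K)$ in the finite group
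\[
\bigoplus_p \DT_p(G),\qquad \DT_p(G):=K_0(\Z_p[G],\Q_p)_{\mathrm{tors}}.
\]
What remains is a system of congruences between the leading terms of different $L$-functions. We show that for small groups these congruences are consequences of BSD. We use two local conditions.
\begin{itemize}
\item[(T)] $L/K$ is tamely ramified, and $A$ has good reduction at every place whose decomposition group is not cyclic.
\item[(R)] $A(K_v)$ is connected for every real place $v$ which becomes complex in $L$.
\end{itemize}
Write $C_n$ for the cyclic group of order $n$ and $D_4$ for the dihedral group of order $8$.

\begin{theoremannounce}
Let $A$ be an elliptic curve over a number field $K$, and let $G$ be one of
\begin{equation}\label{eq_list}
C_2^2,\quad C_2^3,\quad D_4,\quad S_3,\quad S_3\times C_2,\quad S_3\times C_2^2,\quad S_4.
\end{equation}
Assume \textup{(T)} and \textup{(R)}. If BSD holds for $A$ over all fields between $K$ and $L$, then the ETNC holds for $(h^1(A_L)(1),\Z[G])$.
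\end{theoremannounce}

This is part of Theorem \ref{thm_main}. It covers the Galois closures of generic cubic and quartic extensions. Nothing is assumed about the rank, the torsion points, the Tamagawa factors, or the Galois structure of the Mordell--Weil and Tate--Shafarevich groups. At odd primes we can treat all dimensions and all groups of permutation type.

\begin{theoremannounce}
Let $A$ be principally polarized, let $G$ be of permutation type, and assume \textup{(T)}. If BSD holds for $A$ over all intermediate fields, then for every odd prime $p$
\[
T\Omega(A,L/K)_p\in 2\cdot\DT_p(G).
\]
In particular the ETNC holds if $G=S_3$, and its $3$-part holds if $G=S_4$ or $S_5$.
\end{theoremannounce}

See Theorems \ref{thm_odd} and \ref{thm_main}. The proofs need less than BSD, namely its $p$-part together with the formula modulo $p$-adic squares. This gives unconditional cases of the ETNC in positive rank, see \S\ref{sect_examples}.

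We should be clear about the limits. We prove no new case of the classical conjecture. For larger groups we obtain only the quadratic part of the congruences. The method needs a symplectic self-duality, and so it says nothing about Tate motives.

\section{Why should the number 24 matter?}

We begin with the two smallest cases. An element of $\DT_p(G)$ is given by a $p$-adic unit $f(\rho)$ for each irreducible character $\rho$.

\begin{example}
Let $G=S_3$, with characters $1,\epsilon,\rho$. Then $\DT_3(G)\cong\{\pm1\}$, and $f$ is trivial exactly when $f(\rho)\equiv f(1)f(\epsilon)$ modulo $3$.
\end{example}

\begin{example}
Let $G=C_2^2$. Then $\DT_2(G)\cong\{\pm1\}$, and $f$ is trivial exactly when the product of its four values is $1$ modulo $4$.
\end{example}

In the ETNC, $f(\rho)$ compares two generators of the determinant of a $p$-adic Selmer complex. The first comes from the $L$-value. Under BSD it involves the prime-to-$p$ part of the order of the Tate--Shafarevich group. Galois cohomology with $p$-adic coefficients knows nothing about this number, but for an elliptic curve it is a square.

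The second generator comes from a basis over $\Z_p[G]$. Suppose the Selmer complex is given by a skew-Hermitian matrix over the group ring. In each orthogonal representation this matrix becomes alternating, and its contribution is the square of a Pfaffian.

So $f(\rho)$ should be a square, up to local terms. The square of a $p$-adic unit is $1$ modulo $24$, and a function which is $1$ modulo $|G|$ is trivial in $\DT_p(G)$. This explains the list \eqref{eq_list}.

\subsection{Strategy of proof}

Congruences of this kind go back to Mazur and Tate \cite{MT}, and Bley \cite{Bl} tested the ETNC for elliptic curves numerically. The closest earlier work is that of Burns, Macias Castillo and Wuthrich \cite{BMW}. They make the conjecture explicit at odd primes, under local hypotheses and restrictions on the Mordell--Weil and Tate--Shafarevich groups. They verify it for certain dihedral extensions, and for $S_3$ they relate it to BSD over the subfields.

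Skew-Hermitian models of Selmer complexes are due to Mazur and Rubin \cite{MR}, building on Nekov\'a\v{r} \cite{Ne}. That self-duality controls special values modulo squares is the theme of work of T.~and V.~Dokchitser \cite{DD}, and, over function fields, of Abdurrahman and Venkatesh \cite{AV}. The use of theta characteristics to refine cup products is modelled on Poonen and Rains \cite{PR}.

The sketch above has three gaps, which we fill as follows.
\begin{itemize}
\item The Selmer complex is usually not perfect over $\Z_p[G]$. We replace the Kummer conditions by perfect Lagrangians, which we find by algebraic surgery (\S\ref{sect_local}).
\item At $p=2$ a self-dual complex need not have a skew-Hermitian model. We lift the Weil pairing to a homotopy quadratic structure, and show that this kills the obstruction (\S\ref{sect_quadratic}, \S\ref{sect_global}).
\item The local terms are not trivial. They turn out to cancel against the non-ramified characteristic in Taylor's theorem on normal integral bases.
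\end{itemize}

\section{Algebraic framework}

\subsection{Basics}

Fix a prime $p$ and put $R:=\Z_p[G]$. For a finite $G$-set $X$ and a complex $M$ over $R$ or $\Q_p[G]$, put $M_X:=\Z_p[X]\otimes^{\mathbb{L}}_R M$. A sesquilinear form $t$ on $M$ induces a bilinear form $t_X$ on $M_X$, by declaring $X$ orthonormal. An element $u\in K_1(\Q_p[G])$ has a determinant $\det(u|X)\in\Q_p^\times$. We write $\Det(R^\times)$ for the group of functions $\det(u|-)$ with $u\in R^\times$. Since $R$ is semilocal, automorphisms of projective modules give no further functions.

If $G$ is of permutation type, then $\Q[G]$ is a product of matrix rings over $\Q$, and
\[
\DT_p(G)=\Hom(\mathrm{Ch}(G),\Z_p^\times)/\Det(R^\times),
\]
where $\mathrm{Ch}(G)$ is the group of virtual characters.

\begin{lemma}\label{lem_DT}
Let $G$ be of permutation type.
\begin{enumerate}
\item If the $p$-part of $|G|$ divides $24$, then $2\cdot\DT_p(G)=0$.
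\item Let $p$ be odd and $f\in\Hom(\mathrm{Ch}(G),\Z_p^\times)$. Suppose $f(\vartheta)$ is a square whenever $\vartheta$ vanishes on all elements of order prime to $p$. Then the class of $f$ lies in $2\cdot\DT_p(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\nmid|G|$, then $R$ is maximal and $\DT_p(G)=0$. Otherwise pick a maximal order $\mathfrak{M}\supset R$. Then $1+|G|\mathfrak{M}\subset R^\times$, and the reduced norms of these units give all functions with values in $1+|G|\Z_p$. This group contains the squares of all units.

(2) The decomposition map is surjective \cite[Theorem 33]{Se}, and its kernel consists of the $\vartheta$ in question. So modulo squares $f(\rho)=\prod_W a_W^{[\bar\rho:W]}$, where $W$ runs through the simple $\F_p[G]$-modules and $a_W\in\F_p^\times$. Take $u\in R^\times$ with determinant $a_W$ on each $W$. Then $f/\det(u|-)$ is a square.
\end{proof}

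\subsection{Poincar\'e complexes}

We use the theory of Ranicki \cite{Ra}; see \cite{CDH} for a modern account. Let $\Lambda$ be a complete semilocal ring with involution. A perfect complex $M$ has a \emph{minimal} model, whose differentials vanish modulo the radical. Quasi-isomorphisms of minimal complexes are isomorphisms. The \emph{amplitude} of $M$ is that of its minimal model, in cohomological degrees.

Put $M^*:=\mathrm{RHom}(M,\Lambda)$ and $\Bil(M):=\mathrm{RHom}(M,M^*)$. We let $C_2$ act on $\Bil(M)$ by \emph{minus} the graded transposition. An $n$-dimensional \emph{symmetric} structure is a class in $H^{-n}(\Bil(M)^{hC_2})$, and a \emph{quadratic} one is a class in $H^{-n}(\Bil(M)_{hC_2})$. The norm map turns the latter into the former. The structure is \emph{Poincar\'e} if $M\to M^*[-n]$ is a quasi-isomorphism. For $n=2$ and a projective module in degree $1$ we recover nonsingular Hermitian and quadratic forms.

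A map $N\to M$ is \emph{isotropic} if it comes with a null-homotopy of the pulled back structure. It is a \emph{Lagrangian} if moreover $N\to M\to N^*[-n]$ is an exact triangle. We need the following facts.
\begin{itemize}
\item[(P1)] The fibre product of two Lagrangians is Poincar\'e of dimension $n+1$. In particular, a Lagrangian of the zero complex is the same as a Poincar\'e complex of dimension $n+1$.
\item[(P2)] If $U\to M$ is isotropic, the total complex $U^\perp/U$ of $U\to M\to U^*[-n]$ is Poincar\'e. A Lagrangian $N$ of $U^\perp/U$ pulls back to a Lagrangian of $M$, which is an extension of $N$ by $U$.
\item[(P3)] Tensoring with a complex carrying a nonsingular symmetric pairing preserves quadratic Poincar\'e complexes and their Lagrangians.
\item[(P4)] Nonsingular quadratic forms are isomorphic if they become so modulo an involution-stable ideal contained in the radical \cite{Wa}.
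\end{itemize}

\subsection{Negligible functions}

Induction theorems will reduce us to two situations.
\begin{itemize}
\item[(O)] $p$ is odd and $G=Z\rtimes H$, with $Z$ a cyclic $p$-group and $p\nmid|H|$.
\item[(E)] $p=2$ and $G$ is a subgroup of $C_2^3$ or of $D_4$.
\end{itemize}
We consider functions on finite $G$-sets with values in $\Q_p^\times/p^{\Z}(\Q_p^\times)^2$ which send disjoint unions to products. They extend to virtual $G$-sets.

\begin{definition}
In situation \textup{(O)}, such a function is \emph{negligible} if it is trivial on every virtual $G$-set whose restriction to $H$ is zero. In situation \textup{(E)}, it is \emph{negligible} if it is the class of a function in $\Det(R^\times)$. We write $f\sim f'$ if $f/f'$ is negligible.
\end{definition}

Functions in $\Det(R^\times)$ are negligible in situation (O) as well, because modulo $p$ they only depend on the Brauer character.

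Call a subgroup $\Gamma\subset G$ \emph{plain} if, in situation (O), it is the direct product of $\Gamma\cap Z$ and a complement $H_\Gamma$, or, in situation (E), it is cyclic. Cyclic subgroups are always plain.

\begin{lemma}\label{lem_criterion}
Let $\Gamma$ be plain, and suppose $f(X)$ is the value of a function on $\Gamma$-sets at the restriction of $X$. Then $f$ is negligible under the following condition.
\begin{itemize}
\item[\textup{(O)}] $f(Z'\times Y)=f(Y)$ for each quotient $Z'$ of $\Gamma\cap Z$ and each $H_\Gamma$-set $Y$.
\item[\textup{(E)}] If $|\Gamma|=4$, then $f(\Gamma)/f(\Gamma/\Gamma^2)$ is represented in $1+4\Z_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(O) The group $H_\Gamma$ is conjugate to a subgroup of $H$. The virtual $\Gamma$-sets with zero restriction to $H_\Gamma$ are spanned by the $[Z'\times Y]-|Z'|\cdot[Y]$, and $|Z'|$ is odd.

(E) For cyclic groups, virtual sets are the same as rational characters. We have $\Z_2[C_2]^\times=\Z_2^\times\times\Z_2^\times$, which settles $|\Gamma|\le2$. If $\Gamma=\langle s\rangle$ has order $4$, these units lift to $\Z_2[\Gamma]$. The unit $1+s-s^3$ has determinants $1,1,5$ on the three irreducible rational representations.
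\end{proof}

\begin{lemma}\label{lem_plain}
Let $\Gamma$ be plain.
\begin{enumerate}
\item If $t$ is a nondegenerate sesquilinear form on a $\Q_p[\Gamma]$-module, then $\disc(t)\colon X\mapsto\disc(t_X)$ is negligible. Here $\disc$ is the Gram determinant.
\item If $u\in K_1(\Q_p[\Gamma])$, then $\det(u|-)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In situation (O), $\Q_p[Z'\times Y]$ is the orthogonal sum of $\Q_p[Y]$, rescaled by $|Z'|$, and a space without $Z'$-invariants. In situation (E) with $|\Gamma|=4$, the space $\Q_2[\Gamma]$ is the orthogonal sum of $\Q_2[\Gamma/\Gamma^2]$, rescaled by $2$, and a line over $\Q_2(i)$.

So up to a power of $p$, the ratio in Lemma \ref{lem_criterion} is a product of discriminants of $\zeta$-invariant bilinear forms on $\Q_p(\zeta)$-vector spaces, with $\zeta$ of order $p^j>2$. Such a form is $\mathrm{Tr}(x^tM\bar y)$ for a matrix $M$. Its discriminant is the norm of $\det M$ times a power of $p$. These norms lie in $p^{\Z}(1+2p\Z_p)$.

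(2) Take the quotient of the discriminants of the forms $xu\bar y$ and $x\bar y$ on $\Q_p[\Gamma]$.
\end{proof}

\subsection{Pfaffians}

Let $M$ be a perfect complex over $R$, and $t$ an isomorphism from its odd to its even rational cohomology. Projective $R$-modules are determined by their characters, so there is an isomorphism $\iota\colon M^{\mathrm{odd}}\to M^{\mathrm{ev}}$. After a choice of splittings, $t$ and the differentials combine to an isomorphism $\tilde t\colon M^{\mathrm{odd}}_{\Q}\to M^{\mathrm{ev}}_{\Q}$. The refined Euler characteristic is the function
\[
\Eu(M,t):=\det(\iota^{-1}\tilde t\,|-),
\]
which is well defined modulo $\Det(R^\times)$.

\begin{remark}\label{rmk_signs}
This recipe may differ from the one via virtual objects by a sign $(-1)^{\dim W_X}$, where $W$ is a combination of the terms and the rational cohomology of $M$; see \cite{BB}. For projective $W$ this sign lies in $\Det(R^\times)$. We shall check that the cohomology of each complex to which we apply the recipe also gives a negligible sign. Hence no sign convention affects the result.
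\end{remark}

Now let $(M,\varphi)$ be symmetric Poincar\'e of dimension $3$ and amplitude $[1,2]$. A class $x\in H^2(M_X/p)$ is a map $\F_p[-2]\to M_X/p$, and the pullback $x^*\varphi$ lies in $H^1(C_2,\F_p)$. Call $M$ \emph{even} if this vanishes for all $X$ and $x$. For odd $p$ this is automatic. By duality, an isomorphism $t\colon H^1(M)_\Q\to H^2(M)_\Q$ is a sesquilinear form on $H^1(M)_\Q$.

\begin{proposition}\label{prop_pfaffian}
In situation \textup{(O)} or \textup{(E)}, let $M$ be even and $t$ as above. Then $\Eu(M,t)\sim\disc(t)$. Moreover $X\mapsto(-1)^{\dim H^1(M_X)_\Q}$ is negligible.
\end{proposition}

\begin{proof}
(Step 1) Let $d\colon P\to Q$ be the minimal model. The structure $\varphi$ consists of a chain-level pairing and a homotopy to its transpose. The pairing has a nonsingular component $\lambda$ on $Q\times P$. The homotopy is a form $h$ on $Q$, and it is Hermitian since $\varphi$ is a cycle in the homotopy fixed points. After normalizing the sign of $h$, the remaining cycle conditions give
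\[
\lambda(dx,y)+\overline{\lambda(dy,x)}=h(dx,dy)\qquad(x,y\in P).
\]

(Step 2) We claim that $h=k+k^*$ for a sesquilinear form $k$. For odd $p$ take $k=h/2$. Let $p=2$, so that $Q$ is free. For $x\in Q_X/2$ we have $x^*\varphi=h_X(x,x)$. Let $u$ be a basis vector of $Q$ and write $h(u,u)=\sum a_ss$. Taking $X=G$ shows that $a_1$ is even. Taking $X=G/\langle s\rangle$ for an involution $s$ shows that $a_1+a_s$ is even. Hence $h(u,u)$ has the shape $r+\bar r$, and the claim follows.

(Step 3) Put $\lambda'(u,y):=\lambda(u,y)-k(u,dy)$. This is nonsingular by minimality, and it induces the same pairing on cohomology. Use it to identify $Q$ with $P^*$. Then $d$ becomes a skew-Hermitian form on $P$, so each $d_X$ is alternating.

An alternating form has even rank. Thus $\dim H^1(M_X)_\Q\equiv\operatorname{rk}P_X$ modulo $2$, which gives the last assertion. Further, $\tilde t$ is the orthogonal sum of $t$ and of the restriction of $d$ to a complement of its kernel. A nondegenerate alternating form has square discriminant. Therefore $\Eu(M,t)=\disc(t)\disc(\iota)$ modulo squares.

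(Step 4) In situation (E) we take for $\iota$ the standard form on the free module $P$, and $\disc(\iota)=1$. In situation (O) we have $P=\Ind_H^GP_0$ with $P_0\cong P_0^*$. We take $\iota$ induced from $H$. Then $\disc(\iota_X)$ only depends on the restriction of $X$ to $H$.
\end{proof}

\section{The Tamagawa number}

From now on $A$ is principally polarized of dimension $g$, and (T) holds. Let $\mathcal{A}$ be the N\'eron model over $\mathcal{O}_K$ and $T$ the $p$-adic Tate module. Let $S$ be a finite set of places of $K$ containing the archimedean, the $p$-adic, the bad and the ramified ones. Let $\Pi$ be the Galois group of the maximal extension of $K$ unramified outside $S$. We write $G_v$ and $I_v$ for decomposition and inertia groups in $G$.

A $G$-set $X$ corresponds to the \'etale $K$-algebra $F_X=\mathrm{Map}_G(X,L)$. Put $\bT:=T\otimes R$. By Shapiro's Lemma, $\bT_X$ computes the cohomology of $T$ over $F_X$.

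\subsection{The classical conjecture}

Put $\mathfrak{L}_X:=\Lie(\mathcal{A})\otimes_{\mathcal{O}_K}\mathcal{O}_{F_X}$. For finite $v$, let $\vol_v(X)\in\Q^\times$ be the volume of $A(F_X\otimes_KK_v)$ for the Haar measure which gives the completion of $\mathfrak{L}_X$ volume $1$. Let $\vol_\infty(X)$ be the volume of $A(F_X\otimes\R)$ for the measure which gives $\mathfrak{L}_X$ covolume $1$. Define $\Sha_{\mathrm{an}}$ by
\begin{equation}\label{eq_bsd}
L_S^*(A/F_X,1)=\Sha_{\mathrm{an}}(X)\cdot\frac{\mathrm{Reg}(A/F_X)}{|A(F_X)_{\mathrm{tors}}|^2}\cdot\vol_\infty(X)\prod_{v\in S,\,v\nmid\infty}\vol_v(X).
\end{equation}
BSD says that the $L$-function continues to $s=1$, that its order there is the rank, and that $\Sha$ is finite of order $\Sha_{\mathrm{an}}$. We only need the following.
\begin{itemize}
\item[$(\mathrm{B}_p)$] For every intermediate field $F$, the rank part of BSD holds, $\Sha(A/F)[p^\infty]$ is finite, and $\Sha_{\mathrm{an}}(F)$ is rational. Moreover there is an $a\in\Z_p^\times$, independent of $F$, with
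\[
\Sha_{\mathrm{an}}(F)\in|\Sha(A/F)[p^\infty]|\cdot a^{[F:K]}\cdot(\Z_p^\times)^2.
\]
\end{itemize}

\begin{lemma}\label{lem_BSD}
BSD over all intermediate fields implies $(\mathrm{B}_p)$ for all $p$.
\end{lemma}

\begin{proof}
Poonen and Stoll \cite{PS} attach a class $c\in\Sha(A/K)[2]$ to the polarization. They show that $|\Sha(A/F)|$ is a square or twice a square, according as the Cassels--Tate pairing $\langle c_F,c_F\rangle$ vanishes or not. Restriction and corestriction are adjoint, so $\langle c_F,c_F\rangle=[F:K]\langle c,c\rangle$. Thus $a=1$ works for $p=2$, and $a=1$ or $a=2$ works for odd $p$.
\end{proof}

\subsection{The equivariant conjecture}

Assume $(\mathrm{B}_p)$. We recall what the construction of \cite{BF} amounts to; see also \cite{BMW}. Put $\sC_c:=\RG_c(\mathcal{O}_{K,S},\bT)$, $H_B:=H_1(A(L\otimes\R)^0,\Q)$ and $\mathfrak{t}:=\Lie(A)\otimes_KL$. The complex $\sC_c$ is perfect. The exponential map gives an exact triangle
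\[
\sC_c\otimes\Q_p\longrightarrow\sC_f\longrightarrow(H_B\otimes\Q_p)[0]\oplus(\mathfrak{t}\otimes\Q_p)[-1].
\]
Here $H^1(\sC_f)=A(L)\otimes\Q_p$, the group $H^2(\sC_f)$ is its dual by global duality, and there is no other cohomology.

Choose a nondegenerate $G$-invariant symmetric form $\kappa$ on $A(L)\otimes\Q$, and a $\Q[G]$-isomorphism $\gamma\colon H_B\to\mathfrak{t}$. These trivialize the virtual object of $\sC_c\otimes\Q_p$, and so define a refined Euler characteristic $\Eu_c$. Let $\mathrm{ht}$ be the N\'eron--Tate pairing and $\mathrm{per}\colon H_B\otimes\R\to\mathfrak{t}\otimes\R$ the period map. Put
\[
\Per(X):=\det(\gamma^{-1}\mathrm{per}\,|X),\qquad
\mathcal{L}(X):=\frac{L_S^*(A/F_X,1)}{\det(\kappa^{-1}\mathrm{ht}\,|X)\cdot\Per(X)},\qquad
\omega:=\mathcal{L}\cdot\Eu_c^{\pm1}.
\]
The exponent depends on conventions and plays no role modulo squares. The function $\omega$ has these standard properties.
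\begin{itemize}
\item[($\omega$1)] Modulo $\Det(R^\times)$ it is independent of $\kappa$, $\gamma$ and $S$. It is compatible with passage to subgroups and quotients of $G$ \cite[\S\S3.4, 4.4]{BF}.
\item[($\omega$2)] $\omega(X)$ is a $p$-adic unit if and only if $\Sha_{\mathrm{an}}(X)/|\Sha(A/F_X)[p^\infty]|$ is one \cite{Ki}, \cite{BuFl}.
\item[($\omega$3)] If $G$ is of permutation type, $\omega(X)$ only depends on the character of $X$, and $\omega$ represents $\pm T\Omega(A,L/K)_p$.
\end{itemize}

\subsection{Periods}

Since $L/K$ is tame, we may pick $\theta\in\mathcal{O}_L$ generating $\mathcal{O}_L\otimes\Z_p$ over $(\mathcal{O}_K\otimes\Z_p)[G]$. Extend each embedding $\sigma\colon K\to\C$ to $L$, and define the norm resolvent
\[
\mathcal{N}(X):=\prod_\sigma\det\Big(\sum_{s\in G}\sigma(s\theta)s^{-1}\,\Big|\,\C[X]\Big).
\]
For real $v$, let $n_v(X)$ be the number of complex places of $F_X$ above $v$. The Galois Gauss sum of the permutation character is
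\[
\tau(X)=i^{\sum_v n_v(X)}\sqrt{N\mathfrak{d}_{F_X/K}}.
\]
For a ramified finite place put $y_v(X):=\det(-\mathrm{Frob}_v\,|\,\Q[X]^{I_v})$. Put $y_v:=1$ at the other finite places.

\begin{theorem}[Taylor \cite{Ta}; see also {\cite[Ch.~IV]{Fr}}]\label{thm_taylor}
The function $\mathcal{N}\tau^{-1}\prod_vy_v$ has rational values and lies in $\Det(R^\times)$.
\end{theorem}

We now fix $\gamma$. For $v\mid\infty$ let $H_v$ be the rational homology of $A(\overline{K}_v)$ in degree one. For real $v$ let $H_v^\pm$ be the eigenspaces of complex conjugation, and choose an isomorphism $j_v\colon H_v^+\to H_v^-$. For complex $v$ put $H_v^+:=H_v$. The $j_v$ identify $H_B$ with $\bigoplus_vH_v^+\otimes\Q[G]$, and on the summand at $v$ this identification is induced from $G_v$. The element $\theta$ identifies $\mathfrak{t}$ with $\Lie(A)\otimes_\Q\Q[G]$. We take $\gamma=\gamma_0\otimes1$ for some $\gamma_0\colon\bigoplus_vH_v^+\cong\Lie(A)$.

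\begin{proposition}\label{prop_analytic}
In situation \textup{(O)} or \textup{(E)},
\[
\mathcal{L}\sim\Sha_{\mathrm{an}}\cdot\disc(\kappa)\cdot\prod_{v\in S,\,v\nmid\infty}\vol_v\cdot y_v^g.
\]
\end{proposition}

\begin{proof}
Let $\Omega_0\in\R^\times$ be the determinant of the period map of $A/K$ with respect to $\gamma_0$. For real $v$, both $H_v^\pm$ span the complex Lie algebra. Let $\eta_v\in i^g\R^\times$ be the determinant of the $\C$-linear extension of $j_v$. Complexifying $\mathrm{per}$, we find
\[
\Per(X)=\Omega_0^{|X|}\prod_{v\text{ real}}\eta_v^{n_v(X)}\cdot\mathcal{N}(X)^{-g}.
\]
The volume of $A(\C)$ is a rational multiple of $|\eta_v|$ times the square of the volume of $A(\R)$. The covolume of $\mathfrak{L}_X$ contributes $|\tau(X)|^g$. So there are $b,b_v\in\Q^\times$ with
\[
\vol_\infty(X)=|b\,\Omega_0|^{|X|}\prod_{v\text{ real}}|b_v\eta_v|^{n_v(X)}\cdot|\tau(X)|^{-g}.
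\]
Since $i^g|\eta_v|/\eta_v=\pm1$, the ratio $\vol_\infty/\Per$ equals $(\mathcal{N}/\tau)^g$ times $(\pm b)^{|X|}\prod_v(\pm b_v)^{n_v(X)}$. Each of the latter factors is the determinant of a unit in the rational group algebra of a subgroup of order at most $2$. They are negligible by Lemma \ref{lem_plain}. Finally, $\mathrm{Reg}/\det(\kappa^{-1}\mathrm{ht})$ is a Gram determinant of $\kappa_X$. Now use \eqref{eq_bsd} and Theorem \ref{thm_taylor}.
\end{proof}

\section{A quadratic refinement of the Weil pairing}\label{sect_quadratic}

In \S\S\ref{sect_quadratic}--\ref{sect_global} we are in situation (O) or (E). For $p=2$ we also assume (R) and the following condition.
\begin{itemize}
\item[(Q)] There is a Galois invariant quadratic form $A[2]\to\F_2$ whose polar form is the Weil pairing.
\end{itemize}
Elliptic curves satisfy (Q): take the form which is $1$ on all three nonzero points.

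Call a place $v$ \emph{plain} if $G_v$ is plain, and \emph{special} otherwise. At a special place $p$ divides $|I_v|$. This is clear in situation (E). In situation (O) it holds because $[G_v,G_v\cap Z]\subset I_v\cap Z$. By (T), a special place is therefore prime to $p$ and of good reduction.

For a subset $\Sigma\subset S$ containing the archimedean places put
\[
\RG_\Sigma:=\fib\Big(\RG(\Pi,-)\to\bigoplus_{v\in\Sigma}\RG(K_v,-)\Big).
\]
If $\Sigma$ omits a finite place of $S$, the Poitou--Tate theorem \cite[I.4.10]{Mi} shows that $\RG_\Sigma$ has cohomological dimension at most $2$ on $p$-primary modules.

Let $\bB:=\Hom(T\otimes T,\Z_p(1))$, with $C_2$ acting by $b\mapsto-b^t$. The Weil pairing is a class $e\in H^0(\Pi,\bB^{hC_2})$.

\begin{proposition}\label{prop_psi}
There is a class $\psi\in H^0(\Pi,\bB_{hC_2})$ with norm $e$, whose restriction to each special place is inflated from the residue field.
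\end{proposition}

\begin{proof}
For odd $p$ take $e/2$. Let $p=2$. The homology of $\bB_{hC_2}$ is the module of coinvariants $\bB_{C_2}$ in degree $0$, and $\Hom(T,\F_2)$ in the degrees $2,4,\dots$. It vanishes otherwise. An element of $\bB_{C_2}$ with norm $e$ is the same as a quadratic refinement of $e$ modulo $2$. Thus (Q) provides an invariant element $\psi_0\in\bB_{C_2}$, which we have to lift.

(Step 1) We lift it locally on the set $\Sigma$ of archimedean and special places. At a special place $T$ is unramified. The residue field has cohomological dimension $1$, so $\psi_0$ lifts over it. At a complex place there is nothing to do.

At a real place, $T$ is a sum of modules $T_i$, each of rank one or free over $\Z_2[\Gal(\C/\R)]$. Decompose $\bB$ accordingly. The off-diagonal part is free for $C_2$ and has no higher homology. If $T_i$ has rank one, the standard complex for the homotopy orbits of its diagonal summand has differentials $2,0,2,0,\dots$, so it splits. If $T_i$ is free, the higher homology groups are free over $\F_2[\Gal(\C/\R)]$ and carry no obstruction. Hence $\psi_0$ lifts.

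(Step 2) Let $\mathbf{F}$ be the fibre of $\bB_{hC_2}\to\bB_{C_2}$. The obstruction to a global lift extending the local ones lies in $H^1\RG_\Sigma(\mathbf{F})$. Now $\mathbf{F}$ lives in cohomological degrees $\le-2$, and $\Sigma$ omits the places above $2$. So this group is zero.
\end{proof}

Let $v\in S$ be finite, and put $\sC_v:=\RG(K_v,\bT)$. This complex is perfect of amplitude $[0,2]$. The functor $\RG(K_v,-)$ is lax symmetric monoidal, and it commutes with homotopy orbits as it has finite cohomological dimension. So $\psi$, the standard form on $R$ and the invariant map give $\sC_v$ a $2$-dimensional quadratic structure. It is Poincar\'e by local Tate duality, and it is induced from $\Z_p[G_v]$.

\section{Local Lagrangians}\label{sect_local}

Let $v\in S$ be finite. If $v\nmid p$ put $U_v:=0$. If $v\mid p$, fix a large $N$ and put
\[
U_v:=\exp\big(p^N\Lie(\mathcal{A})\otimes_{\mathcal{O}_K}\mathcal{O}_L\otimes_{\mathcal{O}_K}\mathcal{O}_{K_v}\big)[-1].
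\]
This is a free $R$-module in degree $1$, and it maps to $\sC_v$ by Kummer theory. The cup product vanishes on it. So does the quadratic form, because $R/\{r-\bar r\}$ is torsion-free. Thus $U_v$ is isotropic.

Put $D_v:=U_v^\perp/U_v$. This complex has amplitude $[0,2]$ and is induced from $G_v$. It is rationally acyclic, since the rational Kummer image is its own annihilator. So by (P1), if $N_v$ is a Lagrangian of $D_v$, then $N_v\otimes\Q_p$ is Poincar\'e of dimension $3$.

\begin{proposition}\label{prop_local}
There are a Lagrangian $N_v$ of $D_v$ of amplitude $[1,2]$ and an isomorphism $t_v\colon H^1(N_v)_\Q\to H^2(N_v)_\Q$ such that
\[
\vol_v\cdot y_v^g\cdot\disc(t_v)\cdot\Eu(N_v,t_v)\sim1.
\]
Moreover $X\mapsto(-1)^{\dim H^1(N_{v,X})_\Q}$ is negligible.
\end{proposition}

\subsection{Plain places}

\begin{proof}[Proof of Proposition \ref{prop_local} for plain $v$]
(Step 1) We work over $\Z_p[G_v]$. Let $D^0\to D^1\to D^2$ be the minimal model of $D_v$. The subcomplex $D^2[-2]$ is isotropic for degree reasons, and $D^0\to(D^2)^*$ is an isomorphism by minimality. By (P2) we obtain a nonsingular quadratic form on $D^1$. As $D_v$ is rationally acyclic, this form is rationally the hyperbolic form on $D^2$.

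Pass to the quotient of $G_v$ by its normal Sylow $p$-subgroup. The group ring of this quotient is a maximal order. Over it, a rational Lagrangian meets the lattice in a projective direct summand, and lattices are determined by their characters. So the form becomes the hyperbolic form on $D^2$. By (P4) the same holds over $\Z_p[G_v]$.

Hence $D^1$ has a Lagrangian submodule isomorphic to $D^2$. By (P2) it gives a Lagrangian $N_v$ of amplitude $[1,2]$, whose two terms are isomorphic. Choose any $t_v$ over $\Q_p[G_v]$, and induce to $G$. By Lemma \ref{lem_plain}, the functions $\disc(t_v)$, $\Eu(N_v,t_v)$, $y_v$ and the sign are negligible.

(Step 2) It remains to treat $\vol_v$. In Lemma \ref{lem_criterion} we must compare two \'etale $K_v$-algebras $F'/F$, where $F'$ is Galois over $F$ with group $Z'$. In situation (E) this group is $G_v^2$. Choose a small Galois stable lattice $\mathfrak{a}\subset\Lie(A)\otimes_KF'$. Then
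\[
\vol A(F')=\frac{[A(F'):\exp\mathfrak{a}]}{[\Lie(\mathcal{A})\otimes\mathcal{O}_{F'}:\mathfrak{a}]},
\]
and likewise for $F$ with $\mathfrak{a}^{Z'}$. On prime-to-$p$ parts, the two finite groups for $F$ are the $Z'$-invariants of those for $F'$. So their orders agree modulo $p$, which settles situation (O). In situation (E), the complement of the invariants is a $\Z[i]$-module of odd order, and this order is $1$ modulo $4$.
\end{proof}

\subsection{Special places}

Here $\vol_v$ and $y_v$ need not be negligible. We construct the Lagrangian before $G$ enters, over the Iwasawa algebra of the residue field.

\begin{proof}[Proof of Proposition \ref{prop_local} for special $v$]
We have $D_v=\sC_v$. Let $k_v$ be the residue field, $q$ its order, $\sigma$ the arithmetic Frobenius and $\Phi$ its action on $T$. Put $V_X:=\Q_p[X]^{I_v}$. As $I_v$ is cyclic, Lemma \ref{lem_plain} shows that
\begin{equation}\label{eq_const}
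X\mapsto c^{\dim V_X}\quad\text{is negligible for every }c\in\Q_p^\times.
\end{equation}

(Step 1) Let $Y$ be the cohomology complex of the absolute inertia group with coefficients in $R$. As a complex of $R$-modules it is $R\xrightarrow{s-1}R$ in degrees $0$ and $1$, where $s$ generates $I_v$. The cup product is a nonsingular symmetric pairing $Y\otimes Y\to R(-1)[-1]$, compatible with Frobenius.

Let $\Lambda$ be the completed group ring of a quotient $\Z_p\times\Z/m$ of $\Gal(\bar k_v/k_v)$, with $p\nmid m$, through which the actions on $Y$ and $\Z_p(1)$ factor. For $p=2$ take $m=1$. Give $\Lambda$ the involution $\bar\sigma=q^{-1}\sigma^{-1}$. The pairing on $Y$ is then $\Lambda$-balanced.

Since $\psi$ is unramified at $v$, the complex
\[
\mathcal{T}:=\RG(k_v,T\otimes\Lambda)=\big[T\otimes\Lambda\xrightarrow{1-\Phi\otimes\sigma}T\otimes\Lambda\big]
\]
is quadratic Poincar\'e of dimension $1$ over $\Lambda$. By Hochschild--Serre, $\sC_v=\mathcal{T}\otimes_\Lambda^{\mathbb{L}}Y$ as quadratic complexes. Put $\Delta:=\det(1-\Phi\otimes\sigma)\in\Lambda$. As $\Phi$ is a symplectic similitude with multiplier $q$, the element $\sigma^{-g}\Delta$ is fixed by the involution.

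(Step 2) Let $d\colon\mathcal{T}^0\to\mathcal{T}^1$ be the minimal model. The subcomplex $\mathcal{T}^1[-1]$ is isotropic for degree reasons. It is a Lagrangian, because the duality map $\lambda\colon\mathcal{T}^0\to(\mathcal{T}^1)^*$ is an isomorphism. After inverting $\Delta$ the complex $\mathcal{T}$ is acyclic, and by (P1) the module $\mathcal{T}^1$ acquires the Hermitian form $\pm\lambda d^{-1}$.

For $p=2$ the ring $\Lambda$ is local, so $\mathcal{T}^1$ is free. For odd $p$ it is a product of local rings, and the rank of $\mathcal{T}^1$ is invariant under the involution. We then make $\mathcal{T}^1$ free by adding a nonsingular Hermitian module, viewed as a Lagrangian of zero.

We obtain a Lagrangian $\Lambda^k[-1]$ of $\mathcal{T}$. Its Hermitian form $\beta$ over $\Lambda[1/\Delta]$ satisfies
\begin{equation}\label{eq_detbeta}
\det\beta=\varepsilon\cdot\sigma^g/\Delta,\qquad\varepsilon\in\Lambda^\times,\quad\bar\varepsilon=\varepsilon.
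\end{equation}

(Step 3) By (P3), $N_v:=Y^k[-1]$ is a Lagrangian of $\sC_v$ of amplitude $[1,2]$. Its rational form is the product of $\beta$ and the pairing on $Y$. Here $\Delta$ is invertible on the rational cohomology of $Y$, by the Weil bounds.

Let $\nu\colon H^0(Y)_\Q\to H^1(Y)_\Q$ be the map from $I_v$-invariants to coinvariants, and put $t_v:=\nu^{\oplus k}$. If we forget Frobenius, then $Y$, its pairing and $\nu$ are induced from $I_v$. So $\Eu(Y,\nu)$ and $\disc(\nu)$ are negligible by Lemma \ref{lem_plain}. The sign in the proposition is negligible by \eqref{eq_const}. It follows that
\[
\disc(t_v)\cdot\Eu(N_v,t_v)\sim\det(\det\beta\,|\,V_X).
\]
Good reduction gives $\vol_v(X)=\det(q^{-g}\Delta\,|V_X)$, and $y_v(X)=\det(-\sigma|V_X)$. By \eqref{eq_const} and \eqref{eq_detbeta}, it remains to show that $\det(\varepsilon|V_X)$ is negligible.

(Step 4) Let $p$ be odd. Then $Y[-1]$ is symmetric Poincar\'e of dimension $3$ and amplitude $[1,2]$, both for its given pairing and for this pairing multiplied by $\varepsilon$. Apply Proposition \ref{prop_pfaffian} to both, with $t=\nu$. The Euler characteristic is the same in the two cases, while the discriminants differ by $\det(\varepsilon|V_X)$. So this function is negligible.

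(Step 5) Let $p=2$. Put $z:=\sigma+\bar\sigma-1-q^{-1}$. By Weierstrass preparation, $\Lambda$ is free over $\Z_2[[z]]$ with basis $1,\sigma$. Hence $\varepsilon\in\Z_2[[z]]$. Evaluating at $\sigma=\pm1$, we get
\[
r:=\varepsilon(-1)/\varepsilon(1)\equiv1\pmod{2(q+1)}.
\]
The group $G_v$ is $C_2^2$ or $D_4$, and $I_v$ has index $2$. By \eqref{eq_const} we have $\det(\varepsilon|V_X)\sim r^{\mu(X)}$, where $\mu(X)$ is the multiplicity of the eigenvalue $-1$ of $\sigma$ on $V_X$.

If $G_v=D_4$, then $q\equiv3$ modulo $4$, so $r$ is a square. If $G_v=C_2^2$, then $r^{\mu(X)}$ is the determinant of the unit $1+\frac{r-1}{4}(1+s)(1-\sigma)$ of $R$.
\end{proof}

\section{The global complex}\label{sect_global}

For finite $v\in S$, let $N_v'$ be the Lagrangian of $\sC_v$ obtained from $N_v$ by (P2). It is an extension of $N_v$ by $U_v$, of amplitude $[1,2]$.

For $v\mid\infty$ put $\sC_v:=\RG(K_v,\bT)$ and $N'_v:=\tau_{\le1}\sC_v$. This is the usual Kummer condition. It is induced from $G_v$, and it is perfect of amplitude $[0,1]$. For odd $p$ or $G_v=1$ this is clear. In the remaining case (R) says that $T$ is free over $\Z_2[G_v]$, and then $N_v'$ is a free module in degree $0$. The complex $N'_v$ is isotropic in a unique way, since it lives in degrees $\le1$ and its $H^1$ is torsion. Define
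\[
\sC:=\RG(\Pi,\bT)\times_{\bigoplus_{v\in S}\sC_v}\bigoplus_{v\in S}N_v'.
\]
There is an exact triangle
\begin{equation}\label{eq_triangle}
\sC_c\longrightarrow\sC\longrightarrow\bigoplus_{v\in S}N_v',
\end{equation}
so $\sC$ is perfect.

The cup product, the local null-homotopies and the trace $\RG_c(\mathcal{O}_{K,S},\Z_p(1))\to\Z_p[-3]$ give $\sC$ a $3$-dimensional symmetric structure $\varphi$. By Poitou--Tate duality \cite[Ch.~5 and 6]{Ne}, the global complex with the archimedean Kummer conditions is a Lagrangian of $\bigoplus_{v\nmid\infty}\sC_v$. So $\varphi$ is Poincar\'e by (P1).

Modulo the radical of $R$, the complex $\sC$ has no cohomology in degrees $\le0$. Indeed, global invariants inject into local ones, and $N_v'$ has amplitude $[1,2]$ for finite $v$. By duality, $\sC$ has amplitude $[1,2]$.

\begin{lemma}\label{lem_even}
The complex $\sC$ is even.
\end{lemma}

\begin{proof}
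Let $p=2$ and $x\in H^2(\sC_X/2)$. Write $\RG_\infty$ for $\RG_\Sigma$ with $\Sigma$ the set of archimedean places. The archimedean $N_v'$ have amplitude $[0,1]$, so $x$ lifts to the fibre of $\sC_X/2\to\bigoplus_{v\mid\infty}N'_{v,X}/2$. Such a lift consists of a class $x_S\in H^2\RG_\infty(\bT_X/2)$, classes in $H^2(N'_{v,X}/2)$ for finite $v$, and homotopies between their images.

Let $\mathcal{K}$ be the fibre of the map $\RG_\infty(\F_2)\to\bigoplus_{v\in S,\,v\nmid\infty}\F_2[-2]$ given by the local invariants. It has no cohomology above degree $3$, and the trace factors through it. Contracting $x_S\otimes x_S$ with $e$ gives a class in $H^4(\RG_\infty(\F_2)^{hC_2})$. The null-homotopies on the $N_v'$ lift it to a class $\xi\in H^4(\mathcal{K}^{hC_2})$. By construction, $x^*\varphi$ is the trace of $\xi$.

Now contract with $\psi$ instead. Since $\RG_\infty$ has finite cohomological dimension, it commutes with homotopy orbits. So we get a class in $H^4(\RG_\infty(\F_2)_{hC_2})$. The $N'_v$ are Lagrangians for the quadratic structures, so this class lifts to $H^4(\mathcal{K}_{hC_2})$, and $\xi$ is the norm of the lift. But $H^4(\mathcal{K}_{hC_2})=0$.
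\end{proof}

\begin{proposition}\label{prop_key}
Assume \textup{(T)} and $(\mathrm{B}_p)$, and for $p=2$ also \textup{(R)} and \textup{(Q)}. In situation \textup{(O)} or \textup{(E)}, the function $\omega$ is negligible.
\end{proposition}

\begin{proof}
The $D_v$ are rationally acyclic. Hence $\sC\otimes\Q_p$ is the orthogonal sum of $\sC_f$ and the $N_v\otimes\Q_p$ for finite $v$. Let $t$ be the sum of $\kappa$ and the $t_v$. By Lemma \ref{lem_even} and Proposition \ref{prop_pfaffian},
\[
\Eu(\sC,t)\sim\disc(\kappa)\prod_{v\nmid\infty}\disc(t_v).
\]
By the last assertions of Propositions \ref{prop_pfaffian} and \ref{prop_local}, all signs in Remark \ref{rmk_signs} are negligible. This includes $(-1)^{\operatorname{rk}A(F_X)}$.

We compute $\Eu_c$ from \eqref{eq_triangle}. For $v\mid\infty$, both $N_v'$ and the identification of $N'_v\otimes\Q_p$ with $H_v^+\otimes\Q_p[G]$ are induced from $G_v$. So these places contribute negligible factors, by Lemma \ref{lem_plain}. Under the identification given by $\theta$, the module $\bigoplus_{v\mid p}U_v$ is $p^N\Lie(\mathcal{A})\otimes_\Z R$. Together with $\gamma_0$ it contributes a factor $c^{|X|}$, which is negligible. Therefore
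\[
\Eu_c\sim\disc(\kappa)\prod_{v\nmid\infty}\disc(t_v)\,\Eu(N_v,t_v).
\]
Multiply this by the formula of Proposition \ref{prop_analytic}. The two factors $\disc(\kappa)$ cancel, and the local factors cancel by Proposition \ref{prop_local}. We are left with $\omega\sim\Sha_{\mathrm{an}}$. By $(\mathrm{B}_p)$ this is the class of $\det(a|-)$, which is negligible.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm_odd}
Let $A$ be principally polarized, $G$ of permutation type and $p$ odd. Assume \textup{(T)} and $(\mathrm{B}_p)$. Then $T\Omega(A,L/K)_p\in2\cdot\DT_p(G)$. If $p=3$ and $9\nmid|G|$, then $T\Omega(A,L/K)_p=0$.
\end{theorem}

\begin{proof}
By ($\omega$2) and ($\omega$3), the class lies in $\DT_p(G)$ and is represented by $\omega^{\pm1}$. Let $\vartheta$ be a virtual character vanishing on all elements of order prime to $p$. By Lemma \ref{lem_DT} it suffices to show that $\omega(\vartheta)$ is a square.

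By Solomon's induction theorem \cite[(15.10)]{CR} there is a relation of characters
\begin{equation}\label{eq_solomon}
n\cdot1_G=\sum_Ua_U\Ind_U^G1_U,
\end{equation}
where $n$ is odd and each $U$ is an extension of a $2$-group by a cyclic normal subgroup of odd order. Such a $U$ has the shape $Z\rtimes H$ of situation (O).

Let $\Theta$ be a virtual $G$-set with character $\vartheta$. Let $\Theta_U$ be the restriction of $\Theta$ to $U$, minus the inflation of $\Theta|_H$ along $U\to H$. Then $\Theta_U|_H=0$. Since $\vartheta|_H=0$, the character of $\Theta_U$ is $\vartheta|_U$.

The hypotheses pass to $L/L^U$. So by ($\omega$1) and Proposition \ref{prop_key}, the unit $\omega(\Ind_U^G\Theta_U)$ is a square. By \eqref{eq_solomon}, $\omega(\vartheta)^n$ is a product of powers of these units. As $n$ is odd, $\omega(\vartheta)$ is a square. The last claim follows from Lemma \ref{lem_DT}(1).
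\end{proof}

\begin{theorem}\label{thm_two}
Let $A$ be principally polarized and $G$ one of the groups \eqref{eq_list}. Assume \textup{(T)}, \textup{(R)}, \textup{(Q)} and $(\mathrm{B}_2)$. Then $T\Omega(A,L/K)_2=0$.
\end{theorem}

\begin{proof}
The hypotheses pass to all Galois subquotients of $L/K$, and the class lies in $\DT_2(G)$.

(Step 1) Let $G$ be elementary abelian of order dividing $8$, or $D_4$. By Proposition \ref{prop_key} there is a $u\in R^\times$ such that $\omega/\det(u|-)$ has values in $2^{\Z}(\Q_2^\times)^2$. These values are units, hence squares of units. Now use Lemma \ref{lem_DT}(1).

(Step 2) Let $G=S_3\times V$, with $V$ elementary abelian of order dividing $4$. Then
\[
\Z_2[G]\cong\Z_2[C_2\times V]\times M_2(\Z_2[V]).
\]
The component of $\omega$ in the first factor is the class of the quotient $C_2\times V$, so it vanishes by Step 1. The component in the second factor is $\chi\mapsto\omega(\rho\otimes\chi)$, where $\rho$ is the two-dimensional character of $S_3$. Restricting to a subgroup $C_2\times V$ and passing to its quotient $V$ gives the function $\chi\mapsto\omega(\chi)\,\omega(\rho\otimes\chi)$. Both this function and $\chi\mapsto\omega(\chi)$ are trivial in $\DT_2(V)$, by Step 1. So the second component vanishes too.

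(Step 3) Let $G=S_4$. In \eqref{eq_solomon}, each $U$ lies in a subgroup $D_4$ or $S_3$. By the previous steps the class restricts to zero on $U$. Hence it is killed by the odd number $n$. But $\DT_2(G)$ is a $2$-group.
\end{proof}

\begin{theorem}\label{thm_main}
Let $A$ be a principally polarized abelian variety over $K$. Assume \textup{(T)}, and assume BSD for $A$ over all fields between $K$ and $L$. Then the ETNC holds for $(h^1(A_L)(1),\Z[G])$ in each of the following cases.
\begin{enumerate}
\item $G=S_3$.
\item $G$ is one of the groups \eqref{eq_list}, and \textup{(R)} and \textup{(Q)} hold. For elliptic curves \textup{(Q)} is automatic.
\end{enumerate}
\end{theorem}

\begin{proof}
All these groups are of permutation type. So BSD gives the statements of the ETNC on orders of vanishing and on rationality. By Lemma \ref{lem_BSD} we have $(\mathrm{B}_p)$ for all $p$, and $T\Omega(A,L/K)_p\in\DT_p(G)$. This group is zero for $p\ge5$. The prime $3$ is covered by Theorem \ref{thm_odd}. In case (1) we have $\DT_2(S_3)=0$, because $\Z_2[S_3]\cong\Z_2[C_2]\times M_2(\Z_2)$. In case (2) use Theorem \ref{thm_two}.
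\end{proof}

\section{Unconditional cases}\label{sect_examples}

\begin{example}
Let $A=X_0(11)$ over $\Q$, and $L=\Q(\sqrt{-3},\sqrt{-7})$. The extension is tame and unramified at $11$, so (T) holds. The discriminant $-11^5$ is negative, so (R) holds. The four quadratic twists have conductors $11$, $99$, $539$, $4851$ and analytic ranks $0,0,1,1$. BSD is known for elliptic curves over $\Q$ of conductor less than $5000$ and analytic rank at most one \cite{CM}, \cite{LW}. By isogeny invariance it holds for $A$ over all subfields of $L$. Hence the full ETNC holds for $(h^1(A_L)(1),\Z[C_2^2])$. Here $A(L)$ has rank $2$.
\end{example}

\begin{example}
Let $A$ be the curve $y^2+y=x^3-x$ of conductor $37$, over $K=\Q(\sqrt{-7})$. Let $\ell_1,\ell_2,\ell_3\nmid74$ be distinct primes which split in $K$ and have odd trace of Frobenius. There are infinitely many of these. Put $d_i=\pm\ell_i\equiv1$ modulo $4$, and $L=K(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$.

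Kriz and Li \cite[\S\S5--6]{KL} show that each of the eight twists of $A$ has rank one over $K$ and satisfies the $2$-part of BSD. By the Gross--Zagier formula \cite[\S V.2]{GZ}, its $\Sha_{\mathrm{an}}$ is the square of a rational number. Its Tate--Shafarevich group is finite by Kolyvagin's theorem, and so has square order. The quotient $\Sha_{\mathrm{an}}/|\Sha|$ is an isogeny invariant, so $(\mathrm{B}_2)$ holds. By Theorem \ref{thm_two}, the $2$-part of the ETNC holds for $(h^1(A_L)(1),\Z[C_2^3])$. Here $A(L)$ has rank $8$.
\end{example}

\subsection{Dreams}

The proof uses (T) and (R) only for local computations and for Taylor's theorem. We expect that neither is necessary.

\begin{question}
Does Proposition \ref{prop_local} have an analogue at special places of bad reduction, and at wildly ramified places above $p$?
\end{question}

For $G=S_5$ and $p=5$ there is a congruence with values in $\F_5^\times$. Theorem \ref{thm_odd} proves it up to sign. This sign involves the square root of the order of $\Sha$, which duality alone does not control.

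\begin{question}
Is there an equivariant conjecture for square roots of leading terms, formulated with Pfaffians, whose square is the ETNC?
\end{question}

Class numbers are not squares, so nothing in this paper applies to $h^0(\operatorname{Spec}L)$.

\begin{question}
Can one prove the ETNC for $h^0(\operatorname{Spec}L)$ for all biquadratic and all $S_3$-extensions of an arbitrary number field?
\end{question}

\end{document}
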